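# Which orbifold singularities do the Hodge spectra detect?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gittins, Gordon, Khalile, Membrillo Solis, Sandoval and Stanhope proved that the 0- and 1-spectra distinguish orbifolds with singular set of codimension at most 3 from manifolds. We extend this to almost every pair of degrees, and in some dimensions to a single degree. Using the 2-spectrum as well, we reach codimension 5 when the manifold has constant scalar curvature and codimension 7 when it is Einstein. We then show that the codimension bound in the original theorem is optimal if disconnected spaces are allowed. In every even codimension $k\ge4$ we construct a singular orbifold that is 0- and 1-isospectral to a manifold.

## 1. Results

Orbifolds and manifolds are closed, Riemannian and of pure dimension $d$. They are not assumed connected unless we say so. The *$p$-spectrum* is the spectrum of the Hodge Laplacian on $p$-forms. The *codimension* of the singular set is the least codimension of a singular stratum. A set of spectra *detects* codimension $k$ if no orbifold with singular set of codimension $k$ shares those spectra with a manifold.

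### Previous results

- The 0-spectrum detects every odd codimension (Dryden–Gordon–Greenwald–Webb [3]).
- The 0- and 1-spectra together detect codimension at most 3. This is the main theorem of [1].
- Let $K^d_p(k)$ be the coefficient of $x^p$ in $(1-x)^k(1+x)^{d-k}$. The sequel [2] shows that the $p$-spectrum detects an odd codimension $k$ if $K^d_p(k)\neq0$. For each $1\le k<d$ it also gives a connected flat orbifold of singular codimension $k$ and a connected flat manifold that are $p$-isospectral whenever $K^d_p(k)=0$. This never holds for $p=0$.
- Other positive results assume that the two spaces have common or isospectral covers, or are both locally symmetric [4, 5, 6].

I know of no earlier example, connected or not, of a singular orbifold that is 0-isospectral to a manifold.

### New results

**Theorem A.** Let $0\le p,q\le d$.

1. Suppose $q\notin\{p,d-p\}$. The $p$- and $q$-spectra together detect codimension at most 3, except exactly when $d\geq3$ and $\{(d-2p)^2,(d-2q)^2\}=\{0,3d-2\}$.
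2. If $d>6$ and $6p(d-p)=d(d-1)$, the $p$-spectrum alone detects codimension at most 3. Examples are $(d,p)=(25,5)$ and $(96,20)$.

The main theorem of [1] is the case $(p,q)=(0,1)$.

**Theorem B.** Let an arbitrary orbifold $O$ be $p$-isospectral to a manifold $M$ for $p=0,1,2$.

1. If $M$ has constant scalar curvature, $O$ has no singular stratum of codimension at most 5.
2. If $M$ is Einstein, $O$ has no singular stratum of codimension at most 7.
3. If $M$ has constant sectional curvature, $O$ is a manifold.

The curvature constants are understood to be the same on all components of $M$.

**Theorem C.** Put $s_0=1$, $s_1=2$, and $s_\ell=\ell(\ell+2)$ for $\ell\ge2$. Let $s\ge s_\ell$. There are a connected orbifold $O$ with singular set of codimension $2s$, manifolds $M_1,M_2$ of the same dimension, and an integer $N\ge1$ such that
$$\underbrace{O\sqcup\dots\sqcup O}_{N}\sqcup M_1\qquad\text{and}\qquad M_2$$
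are $p$-isospectral for all $p\le\ell$.

Together with the positive results, this gives a complete classification.

**Corollary D.** Among possibly disconnected orbifolds of arbitrary dimension:

- the 0-spectrum detects codimension $k$ if and only if $k$ is odd;
- the 0- and 1-spectra detect codimension $k$ if and only if $k$ is odd or $k=2$;
- no fixed finite set of degrees detects all codimensions.

**Corollary E.** For $s\ge s_\ell$ there are a *connected* orbifold with singular set of codimension $2s$ and a *connected* manifold whose heat invariants on $p$-forms agree to all orders for every $p\le\ell$.

The papers [1, 2] assume connectedness. Theorems A and B hold in that setting, and Corollary E shows that the heat invariants of the 0- and 1-spectra cannot reach codimension 4 there. I do not settle whether a connected singular orbifold can be exactly 0-isospectral to a manifold, nor whether all $d+1$ Hodge spectra together detect every singularity.

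## 2. Proofs of Theorems A and B

Write
$$Z_O=\sum_p x^p\operatorname{tr}e^{-t\Delta_p},\qquad \xi=\frac{x}{(1+x)^2}.$$
We use the heat expansion of [3] and [1, §3]:
$$\frac{(4\pi t)^{d/2}}{(1+x)^d}Z_O\sim\sum_{j\ge0}A_j(O)\,t^j+\text{singular terms}.$$
The $A_j$ are the same curvature integrals as for manifolds. If the singular set has codimension $k$, the singular terms are
$$(4\pi t)^{k/2}\sum_N\frac{\operatorname{vol}N}{|\Gamma_N|}\sum_{1\ne\gamma\in\Gamma_N}\frac{\det(1+x\gamma^\perp)}{(1+x)^k\,|\det(1-\gamma^\perp)|}+O(t^{(k+1)/2}).\tag{1}$$
Here $N$ runs over the strata of codimension $k$, $\Gamma_N$ is the isotropy group, and $\gamma^\perp$ is the action on the normal space. By minimality of $k$, no $\gamma^\perp$ has eigenvalue 1.

If $k=2j$, each $\gamma^\perp$ is a sum of $j$ plane rotations through angles $\phi_i\in(0,\pi]$. The leading term of (1) is then $t^jS(\xi)$, where $S$ is a nonempty positive combination of polynomials
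$$\prod_{i=1}^j(\alpha_i-\xi),\qquad \alpha_i=\frac1{2-2\cos\phi_i}\ge\frac14.\tag{2}$$

Patodi's formulas [7] read $A_0=\operatorname{vol}$, $A_1=(\frac16-\xi)\int\mathrm{Scal}$, and
$$A_2=\int\Big(\tfrac1{72}-\tfrac\xi6+\tfrac{\xi^2}2\Big)\mathrm{Scal}^2+\Big(-\tfrac1{180}+\tfrac\xi2-2\xi^2\Big)|\mathrm{Ric}|^2+\Big(\tfrac1{180}-\tfrac\xi{12}+\tfrac{\xi^2}2\Big)|R|^2.\tag{3}$$

### Proof of Theorem A

Suppose $k=2$, and let $M$ be a manifold of dimension $d$. The coefficients of $t$ in $(4\pi t)^{d/2}\operatorname{tr}e^{-t\Delta_p}$ for $O$ and $M$ differ by $\binom dp f(\xi_p)$, where
$$\xi_p=\frac{p(d-p)}{d(d-1)},\qquad f(\xi)=\Big(\frac16-\xi\Big)\Big(\int_O\mathrm{Scal}-\int_M\mathrm{Scal}\Big)+S(\xi).$$
The function $f$ is affine, and $f(1/6)>0$ by (2). So it cannot vanish at two distinct points $\xi_p,\xi_q$, or at $\xi_p=1/6$. This settles codimension 2 in both parts.

Suppose $k=1$ or $3$. Every element of $SO(k)$ has eigenvalue 1, so each $\Gamma_N$ acts on the normal space as $\{\pm1\}$. By (1), the coefficient of $t^{k/2}$ in degree $p$ is a positive multiple of $K_p^d(k)$. For a manifold this coefficient is zero. With $e=d-2p$,
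$$K^d_p(1)=\binom dp\frac ed,\qquad K^d_p(3)=\binom dp\frac{e(e^2-3d+2)}{d(d-1)(d-2)}.$$

In part 1 the two degrees have different values of $e^2$. Both coefficients therefore vanish only when $k=3$ and we are in the stated exceptional case. In that case $d\ge6$, and the flat pair of [2] with $k=3$ is isospectral in both degrees.

In part 2, $e^2=d(d+2)/3$. For $d>6$ this is neither $0$ nor $3d-2$. ∎

### Proof of Theorem B

Suppose $O$ is singular. By [3] and Theorem A, its singular codimension $k$ is even and at least 4. For a power series $f$ in $\xi$, let $f_i$ denote the coefficient of $\xi^i$. The hypothesis says that the expansions for $O$ and $M$ agree modulo $\xi^3$. In particular, their volumes and total scalar curvatures agree.

**Part 1.** Put $\Lambda(f)=60f_0-6f_1-\frac53f_2$. By (3), $\Lambda(A_2)=\int\mathrm{Scal}^2$. Also
$$\Lambda\big((\alpha_1-\xi)(\alpha_2-\xi)\big)=60\alpha_1\alpha_2+6(\alpha_1+\alpha_2)-\tfrac53>0.$$
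If $k=4$, Cauchy–Schwarz gives the contradiction
$$\int_M\mathrm{Scal}^2>\int_O\mathrm{Scal}^2\ge\frac{(\int_O\mathrm{Scal})^2}{\operatorname{vol}O}=\int_M\mathrm{Scal}^2.$$
Hence $k\ge6$.

It follows that $A_2(O)=A_2(M)$. The three polynomials in (3) are linearly independent, so the three curvature integrals agree separately. As in [7], if $\mathrm{Ric}_M=\lambda g$ then $\int_O|\mathrm{Ric}-\lambda g|^2=0$. Similarly, if $M$ has constant sectional curvature, then $O$ has the same constant curvature.

**Part 2.** Both spaces are now Einstein with constant $\lambda$. We compute $A_3$ modulo universal multiples of $\lambda^3\operatorname{vol}$ and $\lambda\int|R|^2$, which agree for the two spaces. With $R_{abab}>0$ on spheres, put
$$I_1=R_{abcd}R_{cdef}R_{efab},\qquad I_2=R_{acbd}R_{cedf}R_{eafb}.$$
The Bianchi identities give $\int|\nabla R|^2\equiv\int(I_1+4I_2)$ [9, Appendix A].

Consider $-\nabla^2-E$ on $p$-forms, with bundle curvature $F$. Gilkey's formula [8], reproduced in [9, (2.8)], gives its $t^3$ heat invariant after integration by parts as
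$$\begin{aligned}\int\operatorname{tr}\Big\{&\tfrac1{7!}\big(-3|\nabla R|^2+\tfrac{44}9I_1+\tfrac{80}9I_2\big)\\
&+\tfrac1{360}\big(-4F_{ij;k}F_{ij;k}-12F_{ij}F_{jk}F_{ki}+6R_{ijkl}F_{ij}F_{kl}\big)\\
&+\tfrac1{360}\big(-30E_{;k}E_{;k}+60E^3+30EF_{ij}F_{ij}\big)\Big\},\end{aligned}$$
modulo the discarded terms.

On 1-forms the three traces in the second line are $-|\nabla R|^2$, $I_2$ and $-I_1$. On 2-forms they are $d-2$ times these. The third line is $\equiv0$ on 0- and 1-forms. On 2-forms, $(E\omega)_{ab}=R_{abcd}\omega_{cd}-2\lambda\omega_{ab}$, and the three traces in the third line are congruent to $|\nabla R|^2$, $I_1$ and $I_1$.

For $f=A_3$, the invariants in degrees $0,1,2$ are $f_0$, $df_0+f_1$ and $\binom d2f_0+(d-2)f_1+f_2$. Therefore
$$f_1\equiv-\frac1{180}\int(I_1-2I_2),\qquad f_2\equiv\frac16\int(I_1-2I_2).$$
So $-30f_1-f_2$ takes the same value on $A_3(O)$ and $A_3(M)$. On a cubic of the form (2) it equals
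$$30(\alpha_1\alpha_2+\alpha_2\alpha_3+\alpha_3\alpha_1)-(\alpha_1+\alpha_2+\alpha_3)>0.$$
This excludes $k=6$, so $k\ge8$.

**Part 3.** The two spaces have the same constant curvature and volume, so all the $A_j$ agree. But the leading term of (1) is positive at $x=0$, a contradiction. ∎

## 3. An explicit example

Let $S^n(c)$ be the round sphere of radius $c^{-1/2}$, and put $y=e^t$. Using disjoint unions to turn linear relations between heat traces into isospectral pairs is an idea of Doyle and Rossetti [10], who applied it to flat 2-orbifolds.

Define:

- $T=S^1(1)$;
- $V=S^5(\frac14)/\pm1$, with the involution $g=\operatorname{diag}(1,1,1,1,-1,-1)$;
- $K=(S^3(\frac12)\times S^3(\frac12))/\pm1$;
- $A=S^3(\frac12)\times S^1(\frac12)$ and $A'=A/\pm1$.

On the products, $-1$ acts diagonally.

**Proposition 1.** The singular 8-dimensional orbifold
$$\big((V/g)\times T^3\big)\sqcup(V\times T^3)\sqcup(A\times A')\sqcup(A\times A')$$
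is 0-isospectral to the manifold
$$(K\times T^2)\sqcup(K\times T^2)\sqcup(A\times A)\sqcup(A'\times A').$$

*Proof.* Write $[X]$ for the heat trace on functions, and let $\mu_j=\sum_{a\in\mathbb Z}a^je^{-ta^2}$. Then $[T]=\mu_0$.

On $V$ the eigenvalue $a^2-1$, for $a\ge1$, has multiplicity $a^2(4a^2-1)/3$. The trace of $g$ on this eigenspace is the coefficient of $z^{2a-2}$ in $(1-z^2)/\det(1-zg)$, which is $a^2$. Hence
$$[V/g]+[V]=y\mu_4.$$

On $S^3(\frac12)$ the eigenvalue $(m^2-1)/2$ has multiplicity $m^2$, and $-1$ acts on its eigenspace by $(-1)^{m-1}$. So $[K]$ and $[A]-[A']$ are both sums over pairs $m\equiv n\pmod 2$. Substituting $(m,n)=(a+b,a-b)$ gives
$$2[K]=y(\mu_4\mu_0-\mu_2^2),\qquad [A]-[A']=y^{1/2}\mu_2\mu_0.$$
Thus $([V/g]+[V])[T]^3=2[K][T]^2+([A]-[A'])^2$, which is the claim. ∎

## 4. Proof of Theorem C

We express the trace of an involution with fixed points as a linear combination of heat traces of manifolds. Relations among spheres of different dimensions and radii achieve this up to exponentially small errors. Free quotients then cancel those errors exactly.

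### 4.1 Theta functions and spheres

The parameter $c$ ranges over $D=\{1,2,4,8,\dots\}$. Put $\partial=-d/dt$ and
$$\langle f\rangle_c=\sum_{m\in\mathbb Z}f(m)e^{-ctm^2},\qquad \theta_c=\langle1\rangle_c,\qquad r_c=\frac{\langle(-1)^m\rangle_c}{\theta_c},\qquad L_c=\frac{\partial\theta_c}{\theta_c}.$$
Then $0<r_c<1$ and $L_c>0$. We use the classical duplication formulas and Jacobi–Halphen differential equations for theta constants:
$$2\theta_{2c}^2=\theta_c^2(1+r_c^2),\qquad \theta_c^2r_c=\theta_{2c}^2r_{2c}^2,\tag{4}$$
$$\partial r_c=-\tfrac c4\theta_c^4r_c(1-r_c^4),\qquad \partial L_c=2L_c^2+\tfrac{c^2}8\theta_c^8r_c^4(1-r_c^4).\tag{5}$$
Differentiating the first formula in (4) gives
$$L_{2c}=L_c-\tfrac c4\theta_c^4r_c^2(1-r_c^2).\tag{6}$$

For an isometry $g$ of $X$, put $Z_{X,g}=\sum_px^p\operatorname{tr}(g^*e^{-t\Delta_p})$. These traces multiply under products. We regard them as formal power series in $x$, so each $Z_X$ is invertible.

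Let $Q_{n,j}(m)=\prod(m^2-i^2)$, the product over $0\le i\le n$ with $i\ne|n-j|$. The coexact $j$-forms on $S^{2n+1}(c)$ have eigenvalues $c(m^2-(n-j)^2)$ for $m\ge n+1$, with multiplicities $\frac2{(2n)!}\binom{2n}jQ_{n,j}(m)$ [11]. Hence
$$Z_{S^{2n+1}(c)}=\frac{1+x}{(2n)!}\sum_{j=0}^{2n}\binom{2n}jx^jy^{c(n-j)^2}\langle Q_{n,j}\rangle_c.\tag{7}$$
The terms with $|m|\le n$ contribute $(1+x)\sum_j(-x)^j=1+x^{2n+1}$, which accounts for the harmonic forms.

Let $W_m$ be the $m$-dimensional irreducible representation of $SU(2)$. The eigenspaces on $S^3$ are $W_m\otimes W_m$ for functions and $(W_{m+1}\otimes W_{m-1})\oplus(W_{m-1}\otimes W_{m+1})$ for coexact 1-forms. Taking characters at the antipodal map and at $\iota=\operatorname{diag}(1,1,-1,-1)$ gives
$$Z_{S^3(c),-1}=-\tfrac{1+x}2\big[(1+x^2)y^c\langle(-1)^mm^2\rangle_c-2x\langle(-1)^m(m^2-1)\rangle_c\big],\tag{8}$$
$$Z_{S^3(1),\iota}=\tfrac{1+x}4\,\theta_1\big[(1+x^2)y(1-r_1)-2x(1+r_1)\big].\tag{9}$$

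### 4.2 Cancelling exponentially small terms

Call a product of round odd-dimensional spheres, circles included, a *standard space*. Define two real algebras:

- $\mathcal A^\circ$ is spanned by the ratios $Z_{X,g}/Z_{X'}$, where $X,X'$ are standard of equal dimension and $g^4=1$.
- $\mathcal S^\circ$ is spanned by the ratios $Z_M/Z_{X'}$, where $X'$ is standard and $M$ is a manifold of the same dimension.

Circles and their half-turns show that $\theta_c/\theta_{c'}$ and $r_c$ lie in $\mathcal A^\circ$.

**Lemma 2.** $r_c\mathcal A^\circ\subset\mathcal S^\circ$.

*Proof.* On $Y=X\times S^1(c/4)$, let $h$ act by $g$ on $X$ and by a quarter-turn on the circle. It generates a free action of $\mathbb Z/4$. Since $h$ and $h^{-1}$ have the same trace,
$$2Z_{Y/\langle h\rangle}-Z_{Y/\langle h^2\rangle}=Z_{Y,h}=Z_{X,g}\,(1+x)\theta_cr_c.$$
Divide by $Z_{X'\times S^1(c)}=Z_{X'}(1+x)\theta_c$. ∎

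Let $\mathcal A$ and $\mathcal S$ be obtained from $\mathcal A^\circ$ and $\mathcal S^\circ$ by inverting all the $1-r_c^4$. Then $r_c\mathcal A\subset\mathcal S$.

Let $B$ be the real algebra of functions of $t$ generated by
$$\theta_c/\theta_{c'},\quad r_c,\quad(1-r_c^4)^{-1},\quad\theta_1^{-2},\quad y^{\pm1},\quad(L_c/\theta_c^2)^{\pm1},\quad r_c\theta_c^2\qquad(c,c'\in D).$$
Let $J\subset B$ be the ideal generated by all the $r_c$.

By (4), $\theta_c^2r_c=r_{2c}\cdot r_{2c}\theta_{2c}^2\in J$. So $J$ is also an ideal of the larger ring $B[\theta_1^2]$, which contains every $L_c^{\pm1}$. By (5), $\partial$ preserves this ring and $J$.

Put $L=L_1$. By (5) and (6), $L_c\equiv L$ and $\partial L\equiv2L^2$ modulo $J$. Induction on $j$ gives
$$c^j\langle m^{2j}\rangle_c/\theta_c=\partial^j\theta_c/\theta_c\equiv(2j-1)!!\,L^j\pmod J.\tag{10}$$

**Lemma 3.** For any $f,f'\in J$, some element of $\mathcal S\cap J[[x]]$ is congruent to $f+xf'$ modulo $x^2$.

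*Proof.* Put $\mathcal A'=\mathcal A\cap B[[x]]$, and let $B_0\subset B$ be its ring of constant terms. We first show that $B_0=B$. The first three types of generator already lie in $\mathcal A'$.

On the square torus $S^1(1)^2$, the linear rotations through $\pi$ and $\pi/2$ have traces $(1-x)^2$ and $1+x^2$. Dividing by $(1+x)^2\theta_1^2$ and taking linear combinations gives
$$\theta_1^{-2},\ \ \xi\theta_1^{-2}\in\mathcal A'.\tag{11}$$

By (7), the ratio $Z_{S^3(c)}/Z_{S^1(c)^3}$ and its inverse lie in $\mathcal A'$. Hence $(y^cL_c/\theta_c^2)^{\pm1}\in B_0$.

By (5) and (8), $Z_{S^3(c),-1}/Z_{S^1(c)^3}$ also lies in $\mathcal A'$. Its constant term is
$$-\frac{r_c\,y^cL_c}{2c\,\theta_c^2}+\frac18y^cr_c\theta_c^2(1-r_c^4).$$
Thus $y^cr_c\theta_c^2\in B_0$, and so $r_c\theta_c^4/L_c\in B_0$.

Formula (6), together with $\theta_1^4r_1^2=\theta_2^4r_2^4$, now shows that $(L_2/L_1)^{\pm1}\in B_0$. Comparing $y^cL_c/\theta_c^2$ for $c=1,2$ gives $y^{\pm1}\in B_0$. The remaining generators follow, so $B_0=B$.

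The ideal $\mathcal J=\sum_cr_c\mathcal A'$ lies in $\mathcal S\cap J[[x]]$, and its constant terms are all of $J$. Given $f'\in J$, choose an element of $\mathcal J$ with constant term $\theta_1^2f'\in J$ and multiply it by $\xi\theta_1^{-2}$. By (11) the product lies in $\mathcal J$, and it is congruent to $xf'$ modulo $x^2$. So $\mathcal J$ maps onto $J+xJ$ modulo $x^2$. ∎

### 4.3 Relations among spheres

Put $\tau=1/L\in B$ and
$$C=\mathbb R[y^{\pm1},\tau]+J,\qquad\mathcal S'=\mathcal S\cap C[[x]].$$

**Lemma 4.** Every element of $C$ is the constant term of an element of $\mathcal S'$. Every element of $\tau^2C[[x]]$ is congruent modulo $x^2$ to an element of $\mathcal S'$.

*Proof.* **Step 1: reduction to polynomials.** Let $P=\mathbb R[y^{\pm1},\tau]$, with $y,\tau$ now regarded as indeterminates. Let $\mathfrak n=(y-1,\tau)$ and $\varepsilon^2=0$. Map $P[\varepsilon]$ to $C[x]/(x^2)$ by $\varepsilon\mapsto2x$, and let $\Sigma$ be the preimage of the image of $\mathcal S'$. This is a subalgebra. By Lemma 3, it suffices to show that $\Sigma$ maps onto $P$ and contains $\mathfrak n^2+\varepsilon\mathfrak n^2$.

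By (7) and (10), the series
$$\frac{(2n)!\,c^n}{(2n-1)!!\,L^n}\cdot\frac{Z_{S^{2n+1}(c)}}{Z_{S^1(c)}}\tag{12}$$
lies in $C[[x]]$. Modulo $J$ and $x^2$ it equals
$$G_{n,c}=y^{cn^2}\big[p_n(c\tau)+n\varepsilon\,y^{-c(2n-1)}q_n(c\tau)\big],$$
where

| $n$ | $p_n(u)$ | $q_n(u)$ |
|---|---|---|
| 1 | $1$ | $1-u$ |
| 2 | $1-u/3$ | $1-4u/3$ |
| 3 | $1-u+4u^2/15$ | $1-2u+3u^2/5$ |

For $n=1$, the series (12) is a unit of $C[[x]]$, because $(L_c/L)^{\pm1}\in1+J$.

Give (12) degree $n$. In a product of integer powers of these series with total degree zero, the powers of $L$ cancel and the dimensions balance. Such a product lies in $\mathcal S^\circ$. By Lemma 3, $\Sigma$ therefore contains
$$\hat y^{\pm1}=(G_{1,2}/G_{1,1})^{\pm1}\qquad\text{and}\qquad H_{n,c}=G_{n,c}\,G_{1,1}^{-n}\,\hat y^{\,n-cn^2}.$$

Put $\gamma_c=y^{-c}(1-c\tau)$, $\alpha=2\gamma_1-\gamma_2$ and $\beta=\gamma_2-\gamma_1$. Then $\hat y=y+\varepsilon y\beta$ and $H_{n,c}=p_n(c\tau)+\varepsilon h_{n,c}$, with
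$$h_{n,c}=n\,y^{-c(2n-1)}q_n(c\tau)-(n\alpha+cn^2\beta)\,p_n(c\tau).\tag{13}$$

The algebra $\Sigma$ also contains $\hat\tau=3-3H_{2,1}=\tau-3\varepsilon h_{2,1}$. So for every $f\in P$ it contains
$$f(\hat y,\hat\tau)=f+\varepsilon\,\delta f,$$
where $\delta$ is the derivation with $\delta y=y\beta$ and $\delta\tau=-3h_{2,1}$. Thus $\Sigma$ maps onto $P$, and
$$\mathfrak a=\{f\in P:\varepsilon f\in\Sigma\}$$
is an ideal of $P$.

Since $\beta,h_{2,1}\in\mathfrak n$, the derivation $\delta$ preserves $\mathfrak n^2$. It therefore remains only to prove $\mathfrak n^2\subset\mathfrak a$. The elements $H_{n,c}-p_n(c\hat\tau)$ show that $\mathfrak a$ contains
$$h_{1,c},\qquad h_{2,c}-c\,h_{2,1}\quad(c\in D),\qquad e:=h_{3,1}-3h_{2,1}+\tfrac85\tau h_{2,1}.\tag{14}$$

**Step 2: $\mathfrak a$ has no complex zero other than $(y,\tau)=(1,0)$.** We use the following observation. Suppose $u\ne0$ and $u^c=R(c)$ for all large $c\in D$, where $R$ is a rational function. Then $R(2c)=R(c)^2$ identically. Comparing degrees shows that $R$ is constant, so $R=1$.

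At a zero of $\mathfrak a$ we have $y^{-c}(1-c\tau)=\alpha+c\beta$ for all $c\in D$. By the observation, $y^c=1$ for large $c\in D$, and $\alpha+c\beta=1-c\tau$ identically. Taking $c=1$ gives $y=1$ or $\tau=1$.

Suppose $\tau=1$. The equations $h_{2,c}=c\,h_{2,1}$ say that $y^{-3c}(1-4c/3)$ agrees on $D$ with a polynomial in $c$. By the observation this polynomial is $1-4c/3$, and $c=1$ gives $y^3=1$. The order of $y$ is also a power of 2, so again $y=1$.

At $y=1$, formula (13) gives $h_{2,2}-2h_{2,1}=-\frac83\tau^2$. Hence $\tau=0$. By the Nullstellensatz, $\mathfrak a$ contains a power of $\mathfrak n$.

**Step 3: $\mathfrak n^2\subset\mathfrak a+\mathfrak n^3$.** Use the local coordinates $z=\log y$ and $\tau$, and put $\kappa=z^2/2+z\tau$. Modulo $\mathfrak n^3$,
$$\gamma_c\equiv1-c(z+\tau)+c^2\kappa,\qquad h_{1,4}\equiv6\kappa.$$
Modulo $\mathfrak n^3$ and $\kappa$, we have $\alpha\equiv1$ and $\beta\equiv-(z+\tau)$. So (13) gives
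$$h_{2,c}\equiv2c(\tau-z)+c^2\big(9z^2+\tfrac{20}3z\tau-\tfrac43\tau^2\big),$$
$$h_{3,1}\equiv6(\tau-z)+\tfrac{75}2z^2+21z\tau-8\tau^2.$$
Substituting $z^2\equiv-2z\tau$, we obtain
$$h_{2,2}-2h_{2,1}\equiv-\tfrac43(17z\tau+2\tau^2),\qquad e\equiv-\tfrac45(29z\tau+\tau^2).$$
These two quadratic forms and $\kappa$ are linearly independent, so they span $\mathfrak n^2/\mathfrak n^3$. By (14), this proves Step 3.

Iterating Step 3 gives $\mathfrak n^2\subset\mathfrak a+\mathfrak n^j$ for every $j$. By Step 2, $\mathfrak n^2\subset\mathfrak a$. ∎

**Lemma 5.** For every $\ell\geq0$, we have $\tau^{s_\ell}C[[x]]\subset\mathcal S'+x^{\ell+1}C[[x]]$.

*Proof.* Lemma 4 gives the cases $\ell=0,1$. It also gives $u,v\in\mathcal S'$ with $u\equiv\tau\pmod x$ and $v\equiv\tau^2x\pmod{x^2}$.

Put $E_j=\mathcal S'+x^jC[[x]]$, so that $E_1=C[[x]]$. Given $f\in C[[x]]$, choose $\tilde f\in\mathcal S'$ with the same constant term. Then
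$$u^{2j}x^jf-v^j\tilde f\in x^{j+1}C[[x]].$$
Hence $u^{2j}E_j\subset E_{j+1}$, and so $u^{\ell(\ell+1)}C[[x]]\subset E_{\ell+1}$. Since $\tau-u\in xC[[x]]$, the binomial theorem shows that $\tau^{\ell(\ell+1)+\ell}$ is divisible by $u^{\ell(\ell+1)}$ modulo $x^{\ell+1}$. ∎

### 4.4 Conclusion of the proof

By (7) and (9),
$$\sigma:=\frac{Z_{S^3(1),\iota}}{Z_{S^3(1)}}=\frac\tau2\cdot\frac{(1+x^2)y(1-r_1)-2x(1+r_1)}{(1+x^2)y+2x(1-\tau)}\in\mathcal A^\circ\cap\tau C[[x]].$$
Let $s\ge s_\ell$. All congruences below are modulo $x^{\ell+1}$.

By Lemma 5, $\sigma^s$ is congruent to an element of $\mathcal S$. So $U\sigma^s$ is congruent to an element of $\mathcal S^\circ$, for some product $U$ of factors $1-r_c^4$. Lemma 2 gives $(1-U)\sigma^s\in\mathcal S^\circ$. Adding these and passing to a common denominator,
$$\sigma^sZ_{X'}\equiv\sum_i\lambda_iZ_{Y_i}.$$
Here the sum is finite, $\lambda_i\in\mathbb R$, $X'$ is standard, and the $Y_i$ are manifolds of dimension $\dim X'$.

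Put $X=S^3(1)^s\times X'$, $g=(\iota,\dots,\iota,\mathrm{id})$ and $O=X/\langle g\rangle$. The fixed set of $g$ is $(S^1)^s\times X'$. Thus $O$ is connected and its singular set has codimension $2s$. Moreover,
$$2Z_O=Z_X+\sigma^sZ_X\equiv Z_X+\sum_i\lambda_iZ_{S^3(1)^s\times Y_i}.$$

So the eigenvalue multiplicities of $O$ in all degrees $p\le\ell$ are one fixed real linear combination of those of finitely many manifolds of the same dimension. This is a linear system with integer coefficients in finitely many unknowns. Since it has a real solution, it has a rational one.

Clear denominators, move the negative terms to the side of $O$, and read sums as disjoint unions. This proves Theorem C. ∎

Corollary D follows from Theorem C, Theorem A and [3].

## 5. Proof of Corollary E

Let $P=O^{\sqcup N}\sqcup M_1$ and $Q=M_2$ be the pair from Theorem C. Let $X\to O$ be the double cover above, and put $W=X^{\sqcup N}\sqcup M_1\sqcup M_2$. Then $P\sqcup W$ and $Q\sqcup W$ are $p$-isospectral for $p\le\ell$.

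Choose a small ball in the regular part of each component of $P$ and of $Q$. Each ball has an isometric copy in the corresponding component of $W$. In each component of $W$ choose one extra ball, disjoint from that copy.

- From $P\sqcup W$, remove the balls of $P$, the copies of the balls of $Q$, and the extra balls.
- From $Q\sqcup W$, remove the balls of $Q$, the copies of the balls of $P$, and the extra balls.

The two removed collections have isometric neighbourhoods, and each meets every component of its space. Glue into both spaces the same sphere with holes, carrying the same smooth extension of the metric. The results are a connected orbifold, with unchanged singular set, and a connected manifold.

Heat invariants are integrals of local expressions, so the surgery changes them by the same amount on both sides. ∎
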